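\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Singular points of definite almost complex orbifolds]{A topological inequality of Bogomolov-Miyaoka-Yau type: the definite almost complex case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The orbifold Bogomolov-Miyaoka-Yau inequality limits the number of quotient singularities of a projective surface, and Koll\'ar asked how much of this is topology. We prove a sharp bound for closed almost complex $4$-orbifolds $X$ with cyclic singularities and positive definite intersection form, of any rank and with any fundamental group. After at most $e(X)+\sigma(X)$ singular points are set aside, the others have smoothings whose Milnor numbers add up to at most $b_2(X)$. In particular at most $3b_2-2b_1+2$ singular points are not Wahl singularities. This number is attained for all possible Betti numbers, whereas the number of Wahl singularities is unbounded. It follows that a symplectic rational homology projective plane with cyclic singularities has at most $5$ singular points other than Wahl singularities. When there are $5$, we determine four of them up to $\mathbb{Q}$-Gorenstein deformation.
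\end{abstract}

\maketitle

\section{Introduction}

A circle action on a $5$-manifold is pseudofree if it has no fixed points and only finitely many non-free orbits. Its orbit space is a $4$-dimensional orbifold, with one cyclic singularity for each non-free orbit. The Montgomery-Yang problem (\cite{MY}, \cite{FS}) asks whether there can be more than $3$ such orbits on $\mathbb{S}^5$. It is thus one instance of the general problem of counting the singular points of a $4$-orbifold with given Betti numbers.

For a projective surface $S$ with quotient singularities and with $K_S$ or $-K_S$ nef, the count is governed by the orbifold Bogomolov-Miyaoka-Yau inequality (\cite{Mi}, \cite{Me}, \cite{KM}). In its weak form it reads
\begin{equation}\label{bmy}
\sum_{p\in \Sing(S)}\Big(1-\frac{1}{|G_p|}\Big)\le e(S),
\end{equation}
where $G_p$ is the local fundamental group. Two sharp results have been obtained from it for \emph{$\QQ$-homology projective planes}, the surfaces with the Betti numbers of $\CP^2$.

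\begin{theorem}\label{known}
Let $S$ be a projective $\QQ$-homology projective plane with quotient singularities.
\begin{enumerate}
\item {\rm(Hwang and Keum \cite{HK1})} $S$ has at most $5$ singular points. The only type with $5$ points is $3A_1+2A_3$, and it is realized by contracting nine curves on an Enriques surface.
\item {\rm(Hwang and Keum \cite{HK2}, \cite{HK3}; Jo, Park and Park \cite{JPP})} If the smooth locus is simply connected, then $S$ has at most $3$ singular points.
\end{enumerate}
\end{theorem}

The second statement is the algebraic Montgomery-Yang problem. Both proofs start from \eqref{bmy}, so they need an integrable complex structure. Koll\'ar \cite{Kol} asked whether bounds of this kind are topological in nature, first for $b_2=1$ and then for arbitrary $b_2$. In the symplectic category Jo and Park have recently raised the following.

\begin{question}[\cite{JP}]\label{qJP}
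Does every symplectic $\QQ$-homology projective plane satisfy \eqref{bmy}? Is the number of its singular points universally bounded?
\end{question}

They answered both parts affirmatively when all singularities are rational double points.

In this paper we consider arbitrary cyclic singularities and arbitrary Betti numbers, and we assume only an almost complex structure. For a cyclic singularity $p$, let $\mu(p)$ be the least Milnor number of a smoothing of $p$. For example $\mu(A_n)=n$. One has $\mu(p)=0$ exactly for the \emph{Wahl singularities} $\frac{1}{h^2}(1,ha-1)$, where $h\ge2$ and $\gcd(h,a)=1$.

Let $X^0$ denote the smooth locus of an orbifold $X$. We call a singular point $p\in X$ \emph{split} if it is a Wahl singularity and some torsion class of $H^2(X^0,\ZZ)$ is non-zero on the link of $p$ and zero on all other links. There are no split points if $H_1(X^0,\ZZ)$ is torsion free.

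\begin{theorem}\label{main}
Let $X$ be a closed connected almost complex $4$-orbifold with isolated cyclic singularities. Assume that the intersection form of $X$ is positive definite.
\begin{enumerate}
\item There is a subset $E\subset \Sing(X)$ such that
$$|E|\le e(X)+\sigma(X)\qquad\text{and}\qquad \sum_{p\in \Sing(X)\setminus E}\mu(p)\le b_2(X).$$
\item The number of singular points that are not split is at most
$$e(X)+2\sigma(X)=3b_2(X)-2b_1(X)+2.$$
\item For every pair $(b_1,b_2)$ that occurs as the Betti numbers of such an orbifold, there is one with exactly $3b_2-2b_1+2$ singular points, none of them a Wahl singularity.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Definiteness cannot be omitted. Hacking's ruled surfaces (\cite{Kol}, Section 1) have $b_2=2$ and arbitrarily many singular points of type $A_n$.

(2) The almost complex structure cannot be omitted. The connected sum of $\CP^2$ with $n$ copies of $\mathbb{S}^4/\ZZ_2$ has $2n$ points of type $A_1$ \cite{JP}.

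(3) The split points must be excluded. There are almost complex $\QQ$-homology projective planes with any number of points of type $\frac14(1,1)$ (Example \ref{wahl}). On the other hand, if $n$ points are split, then the torsion subgroup of $H_1(X^0,\ZZ)$ has order at least $2^n$.
\end{remark}

For $\QQ$-homology projective planes the bound is $5$, and we can describe the extremal case. We say that a singularity is \emph{of type $T_d$} if it is $\frac{1}{dh^2}(1,dha-1)$ for some coprime $h\ge1$ and $a$. These are the cyclic singularities of class $T$ of \cite{KSB}. For $h=1$ one gets $A_{d-1}$.

\begin{theorem}\label{five}
Let $X$ be an almost complex, for instance symplectic, $\QQ$-homology projective plane with isolated cyclic singularities. Then at most $5$ singular points of $X$ are not split. If there are $5$, then four of them are of types
$$T_2,\ T_2,\ T_4,\ T_4\qquad\text{or}\qquad T_3,\ T_3,\ T_3,\ T_3,$$
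and the fifth has $\mu\le1$. If in addition no torsion class of $H^2(X^0,\ZZ)$ is non-zero on exactly one link, then these four points form $2A_1+2A_3$ or $4A_2$.
\end{theorem}

\begin{remark}
Theorem \ref{five} answers the second part of Question \ref{qJP}, with the optimal constant, for all cyclic singularities other than Wahl singularities. It falls short of the whole question. We do not treat non-cyclic singularities, we do not bound the split points of a symplectic orbifold, and we do not prove \eqref{bmy} itself.
\end{remark}

The closest earlier work is \cite{JPP}. There Jo, Park and Park glue the dual plumbings to the smooth locus, apply Donaldson's diagonalization theorem, and locate the canonical class as a characteristic vector of the resulting lattice. This idea is our starting point. They work with $b_2=1$, $H_1(X^0,\ZZ)=0$ and a condition on the points of even order, and they use \eqref{bmy} to reduce to the orders $(2,3,5,n)$. Characteristic vectors satisfying the adjunction formula were used earlier for rational homology disks by Stipsicz, Szab\'o and Wahl \cite{SSW}. The comparison of the sum of the weights of a chain with three times its length is familiar from Lisca's work \cite{Li07}.

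Here is an outline of the proof of Theorem \ref{main}. We add copies of $\CP^2$ to the minimal resolution until the exceptional curves become disjoint spheres of square zero, and we surger these spheres. This gives a closed definite manifold with no hypothesis on $H_1$ or on the singularities. Its lattice is $\ZZ^N$. It contains the dual chains of all singular points together with one further vector $y$, and the sum of all these vectors is characteristic (Proposition \ref{lattice}). So in each coordinate the sum of the squares of their entries is odd. Noether's formula computes the total of these $N$ odd numbers, and hence bounds the number of coordinates in which the sum is at least $3$. We delete all the other coordinates. Each chain then either keeps its rank or becomes a zero continued fraction, which encodes a smoothing. A count of dimensions gives both inequalities.

Theorem \ref{five} is proved in Sections 6 and 7. The extra ingredient is a family of characteristic vectors indexed by a product of finite sets. It cuts that product into boxes, and we classify the relevant partitions.

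\bigskip {\bf Notation}

\bigskip\noindent
$\bullet$ $e$, $\sigma$, $b_i$: the topological Euler characteristic, the signature and the Betti numbers.\\
$\bullet$ $\chi:=\frac14(e(X)+\sigma(X))$.\\
$\bullet$ $k$: the number of singular points of $X$.\\
$\bullet$ $Z$: the minimal resolution of $X$, and $K$ its canonical class. On a closed oriented $4$-manifold we identify $H^2$ with $H_2$.\\
$\bullet$ $x(i)$: the $i$-th coordinate of a vector $x\in\ZZ^N$.

\section{Hirzebruch-Jung Continued Fractions}

\begin{notation}
For integers $c_1,\ldots,c_m$, let $M(c_1,\ldots,c_m)$ be the symmetric matrix with diagonal $c_1,\ldots,c_m$, with entries $-1$ next to the diagonal, and with zeros elsewhere. Write $|c_1,\ldots,c_m|$ for its determinant. The empty determinant is $1$.

The matrix $M(c_1,\ldots,c_m)$ has rank at least $m-1$. We call $(c_1,\ldots,c_m)$ a \emph{zero chain} if this matrix is positive semi-definite and singular.
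\end{notation}

Let $p$ be a singularity of type $\frac1r(1,q)$, and write
$$\frac rq=[n_1,\ldots,n_s],\qquad \frac{r}{r-q}=[\beta_1,\ldots,\beta_m],\qquad n_a,\beta_l\ge2 .$$
We call $(\beta_1,\ldots,\beta_m)$ the \emph{dual chain} of $p$. We have $r=|\beta_1,\ldots,\beta_m|$ and $r-q=|\beta_2,\ldots,\beta_m|$. We need Riemenschneider's point rule in the following form.

\begin{lemma}[\cite{R}]\label{dual}
We have $m-1=\sum_a(n_a-2)$. Let $\alpha(1)\le\cdots\le\alpha(m-1)$ be the sequence in which each $a\in\{1,\ldots,s\}$ occurs $n_a-2$ times, and put $\alpha(0)=1$, $\alpha(m)=s$. Then
$$\beta_l=2+\alpha(l)-\alpha(l-1)\qquad(1\le l\le m).$$
\end{lemma}

\begin{proof}
In the point diagram, row $a$ has $n_a-1$ points and starts below the last point of row $a-1$. The rule says that column $l$ has $\beta_l-1$ points. The gap between columns $j$ and $j+1$ is crossed by row $\alpha(j)$. So column $l$ meets exactly the rows $\alpha(l-1),\ldots,\alpha(l)$.
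\end{proof}

\begin{theorem}[\cite{Ch}, \cite{St}; see also \cite{Li08}, \cite{NP}]\label{CS}
The smoothing components of $p$ correspond to the zero chains $(c_1,\ldots,c_m)$ with $c_l\le\beta_l$ for all $l$. The Milnor number of the component is $\sum_l(\beta_l-c_l)-1$.
\end{theorem}

This theorem is used only to express our result in terms of $\mu$. The next lemma is well known, and we include the short proof.

\begin{lemma}\label{T}
Suppose that lowering a single entry $\beta_l$ of the dual chain of $p$ by $d\ge1$ gives a zero chain $(c_1,\ldots,c_m)$. Then the kernel of $M(c_1,\ldots,c_m)$ is spanned by an integer vector $(a_1,\ldots,a_m)$ with $a_1=1$, and $p$ is of type $\frac1{dh^2}(1,dha-1)$ with $h=a_l$ and $\gcd(h,a)=1$.
\end{lemma}

\begin{proof}
Put $a_j=|c_1,\ldots,c_{j-1}|$ and $a_j'=|c_{j+1},\ldots,c_m|$. These are non-negative integers. By the three-term recursion for determinants, both vectors lie in the kernel, which has dimension one. Since $a_1=a_m'=1$, they are equal.

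Let $h'=|c_2,\ldots,c_{l-1}|$ if $l\ge2$, and $h'=0$ if $l=1$. Then $\gcd(h,h')=1$. The determinant is an affine function of the $l$-th diagonal entry, so
$$r=d\,a_la_l'=dh^2,\qquad r-q=a_1'+d\,h'a_l'=1+dhh'.$$
Hence $q=dh(h-h')-1$.
\end{proof}

\section{Almost complex orbifolds with cyclic singularities}

\subsection{} Let $X$ be a closed connected almost complex $4$-orbifold with isolated cyclic singularities, oriented by its almost complex structure. In a linear chart around a singular point $p$ we may deform this structure, invariantly, until it is constant near the origin. Then $p$ is a complex cyclic quotient singularity. Inserting the minimal resolutions, we obtain a closed almost complex manifold $Z$.

Over $p$ lies a chain of spheres $D_{p,1},\ldots,D_{p,s_p}$ with
\begin{equation}\label{adj}
D_{p,a}^2=-n_{p,a},\qquad D_{p,a}D_{p,a+1}=1,\qquad KD_{p,a}=n_{p,a}-2 .
\end{equation}
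We write $m_p$, $\beta_{p,l}$, $\alpha_p$ for the data of Section 2 at $p$, and put
$$s=\sum_p s_p,\qquad m=\sum_p m_p .$$
The space $H_2(Z,\QQ)$ is the orthogonal sum of $H_2(X,\QQ)$ and the negative definite span of the $D_{p,a}$. Also $b_1(Z)=b_1(X)$. Noether's formula $K^2=2e(Z)+3\sigma(Z)$ therefore becomes
\begin{equation}\label{noether}
K^2=8\chi+\sigma(X)-s .
\end{equation}
As $K$ is characteristic, $K^2\equiv\sigma(Z)$ modulo $8$, so $\chi$ is an integer.

The following converse will be used for the examples.

\begin{lemma}\label{contract}
Let $Z$ be a closed connected oriented smooth $4$-manifold containing disjoint linear plumbings of spheres $D_{p,a}$ with all $n_{p,a}\ge2$. Let $K$ be an integral lift of $w_2(Z)$ such that \eqref{adj} holds and $K^2=2e(Z)+3\sigma(Z)$. Then the orbifold obtained by contracting the chains has an almost complex structure, with singularities of types $[n_{p,1},\ldots,n_{p,s_p}]$.
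\end{lemma}

\begin{proof}
Choose a spin$^c$ structure with first Chern class $-K$. Identify each plumbing with a neighborhood of the exceptional set in a minimal resolution. A plumbing is simply connected, so by \eqref{adj} our spin$^c$ structure restricts to the canonical one there. The complex structure of the plumbings is thus given by a nowhere zero positive spinor.

The positive spinor bundle has Euler number $\frac14(K^2-2e(Z)-3\sigma(Z))=0$, and the complement of the plumbings is connected. Hence the spinor extends over $Z$ without zeros. It defines an almost complex structure which descends to the contraction.
\end{proof}

\subsection{} The only gauge theory that we use is the following.

\begin{theorem}[Donaldson \cite{D}]\label{don}
Let $W$ be a closed oriented smooth $4$-manifold, with any fundamental group. If its intersection form is positive definite, then $H_2(W,\ZZ)/({\rm torsion})$ has an orthonormal basis.
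\end{theorem}

\section{Surgery on the minimal resolution}

From now on the intersection form of $X$ is positive definite. Thus $\sigma(X)=b_2(X)$ and $b_2^-(Z)=s$. Put
$$N:=m+b_2(X).$$

We modify $Z$ near each chain, and we omit the index $p$ while describing this. We perform blow-ups with respect to the \emph{opposite} orientation, so that each one adds a summand $\CP^2$ and a class of square $+1$.

First we blow up the point $D_a\cap D_{a+1}$ for $1\le a<s_p$. This makes the two spheres disjoint. For a suitable sign of the new class $g_a$, it adds $g_a$ to $D_a$ and $-g_a$ to $D_{a+1}$. Next, for $0\le j\le m_p$, we blow up a general point of $D_{\alpha(j)}$. This adds a new class $f_j$ to that sphere.

Doing this for all $p$ we get the manifold
$$Z'=Z\,\#\,(m+s)\,\CP^2 .$$
It contains $s$ disjoint embedded spheres
$$\tilde D_a=D_a+g_a-g_{a-1}+\sum_{\alpha(j)=a}f_j\qquad(g_0=g_{s_p}=0).$$
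By the definition of $\alpha$, exactly $n_a$ points of $D_a$ have been blown up. So $\tilde D_a^2=0$.

Let $Y\subset Z'$ be the complement of open tubular neighborhoods of these spheres. Let $W$ be the closed manifold obtained by gluing $D^3\times \mathbb{S}^1$ to each boundary component of $Y$, and put
$$\Lambda:=H_2(W,\ZZ)/({\rm torsion}).$$

\begin{lemma}\label{W}
The group $H_2(Y,\ZZ)$ is the orthogonal complement of the classes $\tilde D_{p,a}$ in $H_2(Z',\ZZ)$. It maps onto $\Lambda$, preserving intersection numbers, and $\Lambda$ is isometric to the standard lattice $\ZZ^N$.
\end{lemma}

\begin{proof}
We have $H_3(Z',Y)=0$ and $H_2(Z',Y)=\ZZ^s$, and the map $H_2(Z')\to\ZZ^s$ is given by the intersection numbers with the spheres. This proves the first assertion. The manifold $W$ is obtained from $Y$ by attaching handles of index $3$ and $4$. So $H_2(Y)\to H_2(W)$ is onto and $H_1(Y)=H_1(W)$.

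The classes $\tilde D_{p,a}$ are linearly independent over $\QQ$, because the $D_{p,a}$ are. Hence $H_2(Z')\to\ZZ^s$ has finite cokernel, and $b_1(W)=b_1(Y)=b_1(Z')$. Since $e(W)=e(Z')-2s$, we find
$$b_2(W)=(b_2(X)+s)+(m+s)-2s=N.$$
Surgery preserves the signature, so
$$\sigma(W)=(b_2(X)-s)+(m+s)=N .$$
Now Theorem \ref{don} applies.
\end{proof}

We fix an isometry $\Lambda=\ZZ^N$. Put $\Delta_p=\{0,1,\ldots,m_p\}$ and $\Pi=\prod_p\Delta_p$.

\begin{proposition}\label{lattice}
There are vectors $v_{p,l}$ $(1\le l\le m_p)$ and $y$ in $\ZZ^N$ with the following properties.
\begin{enumerate}
\item The Gram matrix of $v_{p,1},\ldots,v_{p,m_p}$ is $M(\beta_{p,1},\ldots,\beta_{p,m_p})$. Vectors belonging to different points are orthogonal.
\item $y^2+\sum_{p,l}v_{p,l}^2=N+8\chi+2(m-k)$.
\item Put $u_{p,j}=v_{p,1}+\cdots+v_{p,j}$ for $j\in\Delta_p$, and $U_p=u_{p,m_p}$. For each $J=(j_p)\in\Pi$, the vector
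$$w_J:=y+\sum_p\,(2u_{p,j_p}-U_p)$$
has only odd coordinates, and $w_J^2=N+8\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $H_2(Z',\ZZ)$ define
$$v_{p,l}=f_{p,l}-f_{p,l-1}+\sum_{\alpha_p(l-1)\le a<\alpha_p(l)}g_{p,a},\qquad y=K-\sum_p\ \sum_{0<j<m_p}f_{p,j}.$$
For each $j$, the class $f_j+\sum_{a<\alpha(j)}g_a$ has intersection number $1$ with $\tilde D_1$ and $0$ with the other spheres. The $v_{p,l}$ are differences of such classes, so they are orthogonal to all the spheres. So is $y$, by \eqref{adj}, because exactly $n_a-2$ indices $0<j<m_p$ have $\alpha(j)=a$. By Lemma \ref{W} these classes have images in $\Lambda$, and we denote the images by the same letters.

Assertion (1) follows from Lemma \ref{dual}. The same lemma gives $\sum_l v_{p,l}^2=2m_p+s_p-1$. Also $y^2=K^2+m-k$. By \eqref{noether},
$$y^2+\sum_{p,l}v_{p,l}^2=K^2+s+3m-2k=8\chi+b_2(X)+3m-2k,$$
which is (2).

Finally, in $H_2(Z',\ZZ)$ we have
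$$w_J=K+\sum_p\Big(f_{p,j_p}-\sum_{j\ne j_p}f_{p,j}+\sum_{a<\alpha_p(j_p)}g_{p,a}-\sum_{a\ge\alpha_p(j_p)}g_{p,a}\Big).$$
Each of the $m+s$ new classes has coefficient $\pm1$. So $w_J$ is characteristic in $Z'$, and its square is $K^2+m+s=N+8\chi$. Since $H_2(Y)\to\Lambda$ is onto, the image of $w_J$ is characteristic in $\ZZ^N$. This means that its coordinates are odd.
\end{proof}

Divisibility in $\Lambda$ produces torsion on the smooth locus.

\begin{lemma}\label{torsion}
Let $z\in\Lambda$ be of the form $z=\sum z_{p,l}v_{p,l}$ with $z_{p,l}\in\QQ$. Then there is a torsion class $\tau\in H^2(X^0,\ZZ)$ with the following property: for each $p$, it vanishes on the link of $p$ if and only if $z_{p,1},\ldots,z_{p,m_p}$ are integers.
\end{lemma}

\begin{proof}
Lift $z$ to $\tilde z\in H_2(Y,\ZZ)\subset H_2(Z',\ZZ)$. The radical of $H_2(Y,\QQ)$ is spanned by the $\tilde D_{p,a}$. So over $\QQ$ we have
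$$\tilde z=\sum z_{p,l}v_{p,l}+\sum\lambda_{p,a}\tilde D_{p,a}$$
for some rational numbers $\lambda_{p,a}$. The coefficients of all $f_{p,j}$ and $g_{p,a}$ in $\tilde z$ are integers.

Fix $p$. If the $z_{p,l}$ are integers, then the coefficients of $f_{p,0},g_{p,1},g_{p,2},\ldots$ show in turn that $\lambda_{p,1},\lambda_{p,2},\ldots$ are integers. If the $\lambda_{p,a}$ are integers, then the coefficients of $f_{p,0},f_{p,1},\ldots$ show in turn that $z_{p,1},z_{p,2},\ldots$ are integers.

Let $\xi$ be the component of $\tilde z$ in $H_2(Z,\ZZ)=H^2(Z,\ZZ)$, and let $\tau$ be its restriction to $X^0$. Over $\QQ$ we have $\xi=\sum\lambda_{p,a}D_{p,a}$, so $\tau$ is torsion. The second cohomology of the link of $p$ is the discriminant group of the lattice spanned by the $D_{p,a}$. In that group $\tau$ is the class of $\sum_a\lambda_{p,a}D_{p,a}$, which is zero exactly when the $\lambda_{p,a}$ are integers.
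\end{proof}

\section{Proof of Theorem \ref{main}}

For each coordinate $i\in\{1,\ldots,N\}$ put
$$t_i:=y(i)^2+\sum_{p,l}v_{p,l}(i)^2 .$$
Taking $J=(m_p)$ in Proposition \ref{lattice}(3), we see that all coordinates of $y+\sum v_{p,l}$ are odd. Hence every $t_i$ is odd. We call $i$ \emph{light} if $t_i=1$, and \emph{heavy} if $t_i\ge3$. Let $N'$ be the number of heavy coordinates.

\medskip
{\bf Step 1.} $N'\le 4\chi+m-k$.

\begin{proof}
By Proposition \ref{lattice}(2), $2N'\le\sum_i(t_i-1)=8\chi+2(m-k)$.
\end{proof}

In a light coordinate at most one of the vectors $v_{p,l}$ is non-zero, and its entry is then $\pm1$. Let $d_p$ be the number of light coordinates in which a vector belonging to $p$ is non-zero.

Let $\bar v_{p,l}\in\ZZ^{N'}$ be obtained from $v_{p,l}$ by deleting all light coordinates. The deletion does not change the product of two distinct vectors. So vectors $\bar v_{p,l}$ belonging to different points are orthogonal, and the Gram matrix of those belonging to $p$ is $M(c_{p,1},\ldots,c_{p,m_p})$, where
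\begin{equation}\label{c}
c_{p,l}\le\beta_{p,l},\qquad \sum_l(\beta_{p,l}-c_{p,l})=d_p .
\end{equation}
This matrix is positive semi-definite of rank $m_p$ or $m_p-1$. We define $E$ to be the set of points $p$ for which the rank is $m_p$. For $p\notin E$, the sequence $(c_{p,l})$ is a zero chain. In that case $d_p\ge1$, since the matrix of the dual chain is non-singular.

\medskip
{\bf Step 2.} We have $|E|\le4\chi$ and
\begin{equation}\label{ineq}
\sum_{p\in E}d_p+\sum_{p\notin E}(d_p-1)\le b_2(X).
\end{equation}

\begin{proof}
The vectors $\bar v_{p,l}$ span a space of dimension $m-k+|E|$. So
$$m-k+|E|\le N'.$$
Together with Step 1 this gives $|E|\le4\chi$. Counting all coordinates, we get
$$m+b_2(X)=N\ge N'+\sum_p d_p\ge m-(k-|E|)+\sum_p d_p,$$
which is \eqref{ineq}.
\end{proof}

By \eqref{c} and Theorem \ref{CS}, $\mu(p)\le d_p-1$ for $p\notin E$. Since $4\chi=e(X)+\sigma(X)$, this proves Theorem \ref{main}(1).

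\medskip
{\bf Step 3.} If $p\notin E$ and $d_p=1$, then $p$ is split.

\begin{proof}
The zero chain $(c_{p,j})$ is obtained from the dual chain by lowering one entry, say the $l$-th, by $1$. By Lemma \ref{T}, $p$ is of type $\frac1{h^2}(1,ha-1)$ with $h=a_l$. Here $h\ge2$ because $p$ is singular.

The vector $(a_j)$ lies in the kernel of the Gram matrix of the $\bar v_{p,j}$, so $\sum_j a_j\bar v_{p,j}=0$. Thus $\sum_j a_jv_{p,j}$ is supported in a single light coordinate, where its entry is $\pm h$. Therefore $\frac1h\sum_j a_jv_{p,j}$ lies in $\Lambda$. Its first coefficient $1/h$ is not an integer, and Lemma \ref{torsion} gives the required torsion class.
\end{proof}

By \eqref{ineq}, at most $b_2(X)$ points outside $E$ have $d_p\ge2$. So at most $4\chi+b_2(X)$ points are not split. This proves Theorem \ref{main}(2).

\medskip
{\bf Step 4.} The bound is attained.

\begin{proof}
If a pair $(b_1,b_2)$ occurs, then $\chi=\frac12(1-b_1+b_2)$ is an integer, and $\chi\ge0$ by Step 2. Moreover $b_2\ge\chi$. This is clear if $\chi=0$, and otherwise $b_2-\chi=\chi-1+b_1\ge0$.

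Let $V$ be an Enriques surface containing a configuration $3A_1+2A_3$ of smooth rational curves, as in Theorem \ref{known}(1). Put
$$Z=\chi V\ \#\ (b_2-\chi)(\mathbb{S}^2\times \mathbb{S}^2)\ \#\ b_1(\mathbb{S}^1\times \mathbb{S}^3).$$
In each copy of $V$ take the five chains. In each copy of $\mathbb{S}^2\times \mathbb{S}^2$ take the antidiagonal, a sphere of square $-2$. The total number of spheres is $9\chi+(b_2-\chi)=b_2^-(Z)$, and $b_2^+(Z)=b_2$.

Let $K$ be the sum of the canonical classes of the copies of $V$. It is a torsion class lifting $w_2(Z)$, and \eqref{adj} holds. We have $e(Z)=12\chi$ and $\sigma(Z)=-8\chi$, so $K^2=0=2e(Z)+3\sigma(Z)$. By Lemma \ref{contract} the contraction is a positive definite almost complex orbifold with Betti numbers $b_1,b_2$. It has
$$5\chi+(b_2-\chi)=3b_2-2b_1+2$$
singular points, each of type $A_1$ or $A_3$.
\end{proof}

This completes the proof of Theorem \ref{main}.

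\begin{example}\label{wahl}
Let $Z=\CP^2\#\,n\overline{\CP}{}^2$, with line class $H$ and exceptional classes $F_1,\ldots,F_n$. Let $K=-3H+\sum F_i$. The class $-2F_i$ is represented by a conic in the $i$-th summand. This is a smooth sphere of square $-4$, and $K\cdot(-2F_i)=2$. By Lemma \ref{contract}, contracting these $n$ spheres gives an almost complex $\QQ$-homology projective plane with $n$ points of type $\frac14(1,1)$.
\end{example}

\section{Characteristic vectors in the case $\chi=1$}

In this section we assume that $\chi=1$. By Proposition \ref{lattice}(3), each $w_J$ has exactly one coordinate equal to $\pm3$, and all its other coordinates are $\pm1$.

\begin{notation}
(1) The \emph{width} of a coordinate $i$ at $p$ is
$$\rho_p(i):=\max_{j\in\Delta_p}u_{p,j}(i)-\min_{j\in\Delta_p}u_{p,j}(i).$$
We say that $i$ \emph{meets} $p$ if $\rho_p(i)>0$, that is, if some $v_{p,l}(i)$ is non-zero.

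(2) The \emph{boxes} of $i$ are those of the two sets $\{J: w_J(i)=3\}$ and $\{J: w_J(i)=-3\}$ that are non-empty. We call $i$ \emph{special} if it has a box.

(3) A point is \emph{active} if it is met by a special coordinate.
\end{notation}

The boxes of all the coordinates form a partition of $\Pi$. The function $J\mapsto w_J(i)$ is a sum of functions of the single variables $j_p$. Its maximum and minimum differ by $2\sum_p\rho_p(i)$. We record the consequences.

\begin{itemize}
\item $\sum_p\rho_p(i)\le3$. If this sum is at least $2$, then $i$ is special. If it is $3$, then $i$ has two boxes.
\item A box of $i$ is a product $\prod_p A_p$. Its \emph{$p$-side} $A_p$ is the set on which $u_{p,j}(i)$ is maximal (for the value $3$) or minimal (for the value $-3$). The $p$-side is a proper subset of $\Delta_p$ exactly when $i$ meets $p$.
\item Two different boxes have disjoint $p$-sides for some $p$, and both coordinates meet this $p$.
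\end{itemize}

We also need two identities, which follow from Proposition \ref{lattice}(1):
\begin{equation}\label{leg}
\sum_i\big(u_{p,j'}(i)-u_{p,j}(i)\big)\big(u_{p,j'}(i)-u_{p,j''}(i)\big)=1\qquad(j<j'<j''),
\end{equation}
\begin{equation}\label{sum}
\sum_i\Big(\sum_l v_{p,l}(i)^2-U_p(i)^2\Big)=2(m_p-1).
\end{equation}

\begin{lemma}\label{few}
Suppose that in each special coordinate at most one of the vectors $v_{p,1},\ldots,v_{p,m_p}$ is non-zero. Then at most $m_p-1$ heavy non-special coordinates meet $p$. In particular, every point of $E$ is active.
\end{lemma}

\begin{proof}
Let $i$ be a non-special coordinate meeting $p$. It meets no other point. Taking $j_p=0$ and $j_p=m_p$, we see that both $y(i)-U_p(i)$ and $y(i)+U_p(i)$ are $\pm1$. So $y(i)^2+U_p(i)^2=1$, and the $i$-th term of \eqref{sum} equals $t_i-1$. By the hypothesis all other terms of \eqref{sum} vanish. This proves the first assertion.

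If $p$ is not active, the vectors $\bar v_{p,l}$ are therefore supported in at most $m_p-1$ coordinates. Hence $p\notin E$.
\end{proof}

A coordinate that meets three points will be called a \emph{triple}.

\begin{lemma}\label{star}
If at least four points are active, then there is a triple.
\end{lemma}

\begin{proof}
Suppose not. Each special coordinate meets a set of at most two points. Any two of these sets intersect, and together they cover at least four points. So they all contain a common point $p$.

For $q\ne p$, say that $j\in\Delta_p$ has \emph{color} $q$ if it lies in the $p$-side of a box of a coordinate meeting $q$. If two special coordinates meet different sets of points, their boxes have disjoint $p$-sides. Thus, when $j$ has color $q$, every box whose $p$-side contains $j$ belongs to a coordinate meeting $q$. In particular $j$ has only one color.

At least three colors occur. Choose $j<j'<j''$ with three different colors, and let $q$ be the color of $j'$. The boxes whose $p$-sides contain $j'$ have proper $q$-sides, and these sides cover $\Delta_q$. So there are at least two such boxes. They belong to different coordinates, since the two boxes of one coordinate have disjoint $p$-sides. For each of these coordinates $i$, the function $u_{p,\bullet}(i)$ has an extreme value at $j'$ which it takes neither at $j$ nor at $j''$. So each contributes at least $1$ to \eqref{leg}.

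It follows that some coordinate $i$ contributes a negative term to \eqref{leg}. For this coordinate,
$$|u_{p,j}(i)-u_{p,j''}(i)|\ge2 .$$
If $i$ meets only $p$, then the values of $w_J(i)$ at $j_p=j$ and at $j_p=j''$ differ by at least $4$. One of them is then $\pm3$, which is impossible because $j$ and $j''$ are colored. If $i$ also meets a point $q'$, then $\rho_p(i)=2$, $\rho_{q'}(i)=1$, and $i$ has two boxes. Their $p$-sides contain $j$ and $j''$ respectively. So $j$ and $j''$ both have color $q'$, again a contradiction.
\end{proof}

\begin{proposition}\label{four}
Suppose that at least four points are active. Then exactly four points $p_1,\ldots,p_4$ are active, and the following hold.
\begin{enumerate}
\item All special coordinates are triples.
\item For each active $p$ there is a partition $\Delta_p=A_p\sqcup\bar A_p$ such that, for every special $i$ meeting $p$, the level sets of $u_{p,\bullet}(i)$ are $A_p$ and $\bar A_p$.
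\item The numbers $\delta_p$ of special coordinates meeting the four points are $3,3,3,3$ or $2,2,4,4$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $\Delta_\nu$, $A_\nu$ for $\Delta_{p_\nu}$, $A_{p_\nu}$, and a bar for the complement. In products we omit the factors that are not proper subsets.

By Lemma \ref{star} there is a triple $i_1$, meeting $p_1,p_2,p_3$ say. Its widths are all $1$, so its boxes have the form
$$A_1\times A_2\times A_3,\qquad \bar A_1\times\bar A_2\times\bar A_3 .$$
Any other box is disjoint from both of these, and no side can be disjoint from both $A_\nu$ and $\bar A_\nu$. This gives the following rule, which applies equally to any other triple in place of $i_1$.

\smallskip
$(*)$ Every other special coordinate $i$ meets at least two of $p_1,p_2,p_3$. If it meets $p_1,p_2$ but not $p_3$, then each of its boxes lies in $A_1\times\bar A_2$ or in $\bar A_1\times A_2$. If moreover $i$ is a triple, then it induces the same partitions of $\Delta_1$ and $\Delta_2$ as $i_1$ does.

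\smallskip\noindent
The last statement holds because the two boxes of a triple have complementary sides.

Let $p_4$ be a further active point. By $(*)$, a special coordinate $i_2$ meeting it is a triple, and we may assume that $i_2$ meets $p_1,p_2,p_4$. Its boxes are
$$A_1\times\bar A_2\times A_4,\qquad\bar A_1\times A_2\times\bar A_4 .$$

(1) Suppose that a special coordinate $i$ is not a triple, or that it meets a fifth point. Then it meets at most two of $p_1,\ldots,p_4$. By $(*)$ for $i_1$ and $i_2$, these are $p_1$ and $p_2$. By $(*)$ for $i_1$, its boxes lie in $(A_1\times\bar A_2)\cup(\bar A_1\times A_2)$. By $(*)$ for $i_2$, they lie in the complement of this set. This is absurd. So there are exactly four active points, and (1) holds.

(2) By $(*)$, two triples that meet different sets of points induce the same partitions at their two common points. Hence (2) holds at $p$ as soon as $p$ is met by two triples with different sets of points. This is the case for $p_1$ and $p_2$. It is also the case for $p_3$ and $p_4$ if some triple meets both of them.

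Suppose that no triple meets both $p_3$ and $p_4$. By $(*)$, each triple meeting $p_3$ has one box in $A_1\times A_2$ and one in $\bar A_1\times\bar A_2$, while the boxes of the triples meeting $p_4$ avoid these two sets. So the $p_3$-sides of the boxes in $A_1\times A_2$ form a partition of $\Delta_3$, and so do their complements. There are therefore exactly two such sides, and they are complementary. This proves (2) at $p_3$. The same argument works at $p_4$.

(3) By (2), $\Pi$ is divided into $16$ non-empty cells, and the two boxes of a triple cover $4$ of them. So there are four triples, and each of them misses one active point. Put $\epsilon_p=4-\delta_p$. Then $\sum\epsilon_p=4$, and each $\epsilon_p\le3$.

For each active $p$, choose $j\in A_p$ and $j'\in\bar A_p$, and put $x_p=u_{p,j}-u_{p,j'}$. Let $p\ne q$ be active. Every coordinate meeting both points is special. So $0=x_px_q$ is a sum of $4-\epsilon_p-\epsilon_q$ terms, each equal to $\pm1$. Thus all $\epsilon_p$ have the same parity. They are $1,1,1,1$ or $2,2,0,0$.
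\end{proof}

\section{Proof of Theorem \ref{five}}

Let $X$ be an almost complex $\QQ$-homology projective plane with cyclic singularities. Then $e(X)=3$ and $\sigma(X)=\pm1$. Since $\chi$ is an integer, $\sigma(X)=1$ and $\chi=1$. By Theorem \ref{main}(2), at most $5$ points are not split. Assume that there are $5$.

\medskip
{\bf Step 1.} Four of the five points form the set $E$, and $d_p=0$ for $p\in E$. The fifth point has $\mu\le1$.

\begin{proof}
By Steps 2 and 3 of Section 5, we have $|E|\le4$, and a point outside $E$ that is not split has $d_p\ge2$. The right-hand side of \eqref{ineq} is $1$. Hence there is exactly one such point, and it has $d_p=2$. It follows that $|E|=4$ and that $d_p=0$ on $E$. The bound on $\mu$ follows from Theorem \ref{CS}.
\end{proof}

By Lemma \ref{few} the four points of $E$ are active. So Proposition \ref{four} applies to them.

\medskip
{\bf Step 2.} For each $p\in E$ there is an index $l$ such that, in every special coordinate meeting $p$, the vector $v_{p,l}$ has entry $\pm1$ and the other $v_{p,j}$ vanish.

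\begin{proof}
Every coordinate has width at most $1$ at $p$, because it is either a triple or non-special. So no term of \eqref{leg} is negative.

Suppose that $j<j'<j''$, with $j'$ in one of the sets $A_p$, $\bar A_p$ and with $j,j''$ in the other. Then the special coordinates contribute $\delta_p\ge2$ to \eqref{leg}, which is impossible. Therefore $A_p$ and $\bar A_p$ are the sets $\{0,\ldots,l-1\}$ and $\{l,\ldots,m_p\}$ for some $l$. This $l$ has the required property.
\end{proof}

\medskip
{\bf Step 3.} Each $p\in E$ is of type $T_{\delta_p}$.

\begin{proof}
Since $d_p=0$, all coordinates meeting $p$ are heavy. By Step 2 and Lemma \ref{few}, at most $m_p-1$ of them are non-special. Delete the special coordinates from $v_{p,1},\ldots,v_{p,m_p}$. The resulting vectors are linearly dependent, and their Gram matrix is
$$M(\beta_{p,1},\ldots,\beta_{p,l}-\delta_p,\ldots,\beta_{p,m_p}).$$
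So this sequence is a zero chain. By Lemma \ref{T}, $p$ is of type $\frac1{\delta_ph^2}(1,\delta_pha-1)$.
\end{proof}

By Proposition \ref{four}(3), the four types are as stated in the theorem.

For the last assertion, let $p\in E$, and let $(a_j)$ be the kernel vector of Lemma \ref{T}, so that $a_1=1$ and $a_l=h$. The vector $\sum_j a_jv_{p,j}$ has entry $\pm h$ in the special coordinates meeting $p$, and entry $0$ elsewhere. Hence $\frac1h\sum_j a_jv_{p,j}$ lies in $\Lambda$. If $h\ge2$, Lemma \ref{torsion} gives a torsion class which is non-zero on the link of $p$ and on no other link. If there is no such class, then $h=1$, and $p$ is of type $A_{\delta_p-1}$.

This completes the proof of Theorem \ref{five}.

\begin{thebibliography}{Li08}

\bibitem[Ch]{Ch} J. A. Christophersen, \textit{On the components and discriminant of the versal base space of cyclic quotient singularities}, Singularity theory and its applications, Part I, Lecture Notes in Math. \textbf{1462}, Springer, 1991, 81-92.

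\bibitem[D]{D} S. K. Donaldson, \textit{The orientation of Yang-Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397-428.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \textit{$O(2)$ actions on the $5$-sphere}, Invent. Math. \textbf{87} (1987), 457-476.

\bibitem[HK1]{HK1} D. Hwang and J. Keum, \textit{The maximum number of singular points on rational homology projective planes}, J. Algebraic Geom. \textbf{20} (2011), 495-523.

\bibitem[HK2]{HK2} D. Hwang and J. Keum, \textit{Algebraic Montgomery-Yang problem: the noncyclic case}, Math. Ann. \textbf{350} (2011), 721-754.

\bibitem[HK3]{HK3} D. Hwang and J. Keum, \textit{Algebraic Montgomery-Yang problem: the non-rational case and the del Pezzo case}, arXiv:0906.0633.

\bibitem[JP]{JP} W. Jo and J. Park, \textit{Symplectic $\mathbb{Q}$-homology projective planes with rational double points}, arXiv:2611.36352.

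\bibitem[JPP]{JPP} W. Jo, J. Park and K. Park, \textit{The algebraic Montgomery-Yang problem}, arXiv:2607.06686.

\bibitem[KM]{KM} S. Keel and J. McKernan, \textit{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no. 669.

\bibitem[Kol]{Kol} J. Koll\'ar, \textit{Is there a topological Bogomolov-Miyaoka-Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203-236.

\bibitem[KSB]{KSB} J. Koll\'ar and N. I. Shepherd-Barron, \textit{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299-338.

\bibitem[Li07]{Li07} P. Lisca, \textit{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429-472.

\bibitem[Li08]{Li08} P. Lisca, \textit{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 765-799.

\bibitem[Me]{Me} G. Megyesi, \textit{Generalisation of the Bogomolov-Miyaoka-Yau inequality to singular surfaces}, Proc. London Math. Soc. (3) \textbf{78} (1999), 241-282.

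\bibitem[Mi]{Mi} Y. Miyaoka, \textit{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159-171.

\bibitem[MY]{MY} D. Montgomery and C. T. Yang, \textit{Differentiable pseudo-free circle actions on homotopy seven spheres}, Lecture Notes in Math. \textbf{298}, Springer, 1972, 41-101.

\bibitem[NP]{NP} A. N\'emethi and P. Popescu-Pampu, \textit{On the Milnor fibres of cyclic quotient singularities}, Proc. London Math. Soc. (3) \textbf{101} (2010), 554-588.

\bibitem[R]{R} O. Riemenschneider, \textit{Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. \textbf{209} (1974), 211-248.

\bibitem[St]{St} J. Stevens, \textit{On the versal deformation of cyclic quotient singularities}, Singularity theory and its applications, Part I, Lecture Notes in Math. \textbf{1462}, Springer, 1991, 302-319.

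\bibitem[SSW]{SSW} A. I. Stipsicz, Z. Szab\'o and J. Wahl, \textit{Rational blowdowns and smoothings of surface singularities}, J. Topol. \textbf{1} (2008), 477-517.

\end{thebibliography}

\end{document}
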